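\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{Almost everywhere Steinhaus sets in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a subset of $\R^3$ which meets every isometric copy of $\Z^3$ at most once and which, for every rotation, meets all translates of the rotated lattice outside a set of uniform density zero. Three is the largest dimension in which this is possible. The proof uses the roots of $E_8$, $p$-adic approximation and a transcendence basis.
\end{abstract}

\tableofcontents

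\section{Introduction}

A recurring question in the theory of tilings is whether one set can be a fundamental domain for many lattices at once. The best known instance is due to Steinhaus (\cite{Si}), who asked for a planar set that meets every isometric copy of $\Z^2$ in exactly one point. Jackson and Mauldin (\cite{JM02}) constructed such a set. For $d\ge4$ there is no corresponding set in $\R^d$, by an observation of Goldstein recalled below. In dimension three, Kolountzakis and Wolff (\cite{KW}) proved that no Lebesgue measurable set has the Steinhaus property, even almost everywhere, and a short proof was later given by Kolountzakis and Papadimitrakis (\cite{KP}). When $\Z^d$ is replaced by $\Q^d$ the answer is positive, by work of Komj\'ath (\cite{Ko}) in the plane and of Schmerl (\cite{Sc}) in general. See the survey \cite{JM03} for further history.

Without measurability, the case of $\Z^3$ has remained open, and the available evidence has pointed to a strong negative answer. Goldstein and Mauldin (\cite{GM}) call a set \emph{$n$-partial Steinhaus} if it has one point in each of the $n^3$ cosets of $\Z^3$ in $n^{-1}\Z^3$ and none of its distances occurs in $\Z^3$. They found an example for $n=3$ by computer. On the basis of a counting heuristic they conjectured (\cite{GM}, Conjecture 3.5) that there is none when $n$ is a large prime. If this were so, a set meeting every copy of $\Z^3$ at most once would have to miss a fixed positive proportion of the translates of every rotated lattice. We show that this proportion can be made zero, for all rotations simultaneously.

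\begin{definition}\label{negl}
Let $L$ be a lattice in $\R^d$. A set $Z\subset\R^d/L$ of translates of $L$ is \emph{negligible} if for every $\varepsilon>0$ there is a positive integer $m$ such that, for every $a\in\R^d$, at most $\varepsilon m^d$ of the $m^d$ translates of $L$ contained in $a+m^{-1}L$ belong to $Z$.
\end{definition}

A negligible set has measure zero for every translation invariant, finitely additive probability measure defined on all subsets of the torus $\R^d/L$. If it is Lebesgue measurable, it is a null set.

\begin{definition}
A set $S\subset\R^d$ is an \emph{almost everywhere Steinhaus set} if it meets every isometric copy of $\Z^d$ in at most one point and, for every $\rho\in O(d)$, the translates of $\rho\Z^d$ that it misses form a negligible set.
\end{definition}

We prove the following.

\begin{theorem}\label{main}
There is an almost everywhere Steinhaus set in $\R^3$. It can be chosen so that no squared distance between two of its points is an integer.
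\end{theorem}

It follows that almost everywhere Steinhaus sets exist in $\R^d$ if and only if $d\le3$. The case $d=1$ is trivial and the case $d=2$ is contained in \cite{JM02}. For $d\ge4$, put $h=(\frac12,\frac12,\frac12,\frac12,0,\dots,0)$. As noted in \cite{GM}, a point of $a+\Z^d$ and a point of $a+h+\Z^d$ have integer squared distance, so by the four squares theorem they lie in a common copy of $\Z^d$. Hence one of these two translates is always missed.

Theorem \ref{main} also shows that the conjecture of Goldstein and Mauldin is false. Take $\varepsilon<n^{-3}$ and the corresponding $m$, and split $(mn)^{-1}\Z^3$ into cosets of $n^{-1}\Z^3$. In one of them no translate of $\Z^3$ is missed.

We do not remove the negligible exceptional sets, so the question of Steinhaus in its exact form remains open for $d=3$. The exceptions enter when we approximate $p$-adic points by rational ones.

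The argument has three parts. We first solve the problem exactly over each field $\Q_p$. For this we use the roots of $E_8$ in a fixed class modulo $2$, a device introduced by Conway, Kleidman and Wilson (\cite{CKW}) to construct ovoids over finite fields and developed by Moorhouse (\cite{Mo}). We then replace the $p$-adic points by rational points, one at a time. Each replacement rules out some of the later points, and a count of points on quadrics over finite fields shows that their proportion is uniformly small. Finally, we run this process in all isometric copies of $\Q^3$ at once. The plan of treating the copies of $\Q^d$ separately, while keeping squared distances between them irrational, is the one followed in \cite{Ko}, \cite{Sc} and \cite{JM02}.

\section{Preliminaries and Definitions}

For a vector $x$ with three coordinates in $\R$ or in $\Q_p$, we write
$$\|x\|=x_1^2+x_2^2+x_3^2,$$
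without a square root. A subset of $\R^3$ is \emph{separated} if $\|x-y\|\notin\Z$ for any two distinct points $x,y$ of it. A separated set meets every isometric copy of $\Z^3$ at most once. A set is in \emph{general position} if any four or fewer of its points are affinely independent.

A \emph{rational space} is the image of $\Q^3$ under an isometry of $\R^3$. It is the rational affine span of any four affinely independent points in it, so the intersection of two distinct rational spaces lies in a plane. Call $\rho,\rho'\in O(3)$ equivalent if $\rho\Q^3=\rho'\Q^3$, and fix one representative of each class. For every rational space $W$ fix an isometry
$$g_W(x)=a_W+\rho_Wx,\qquad g_W(\Q^3)=W,$$
in which $\rho_W$ is one of these representatives.

We record the elementary facts that will be used throughout.

\begin{lemma}[Distances to four points]\label{four}
Let $x^0,\dots,x^3\in F^3$ be affinely independent, where $F$ is a subfield of $\R$.
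\begin{enumerate}
\item[(a)] If $y\in\R^3$ and $\|y-x^j\|\in F$ for all $j$, then $y\in F^3$.
\item[(b)] If $F=\Q$, there is a positive integer $D$ such that, for every prime $p$, every $y\in\Q_p^3$ with $\|y-x^j\|\in\Z_p$ for all $j$ satisfies $Dy\in\Z_p^3$.
\end{enumerate}
\end{lemma}

Both parts follow by solving the three linear equations
$$2(x^j-x^0)\cdot y=\|x^j\|-\|x^0\|+\|y-x^0\|-\|y-x^j\|,\qquad j=1,2,3.$$

\subsection{Notation}
The letters $p,\ell,\ell',\lambda$ denote primes. For $x\in\Q_p^3$ we let $|x|_p$ be the largest $p$-adic absolute value of a coordinate. If $B$ is a positive integer and $|u|_p\le B$, then $B!\,u\in\Z_p^3$. Therefore
\begin{equation}\label{perturb}
\|u+\delta\|-\|u\|\in\Z_p\qquad\text{whenever } |u|_p\le B \text{ and } \delta\in B!\,\Z_p^3.
\end{equation}
A \emph{congruence class} is a set of the form $c+N\Z^3$, where $c\in\Q^3$ and $N$ is a positive integer.

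\section{Proof of the main result}

We build $S$ one point at a time. Inside a given rational space the arithmetic restricts the next point only to a congruence class, and the remaining freedom is used to keep different rational spaces from interfering.

A \emph{rule} assigns, to each integer $i\ge1$ and each finite set $X\subset\Q^3$ in general position, a set $C_i(X)$ which is either empty or a congruence class. A \emph{chain} for the rule is a sequence $X_0\subset X_1\subset\cdots$ of finite subsets of $\Q^3$ in general position such that $X_0$ is separated, $|X_0|\le3$, and
$$X_i=\begin{cases}X_{i-1}&\text{if } C_i(X_{i-1})=\emptyset,\\
X_{i-1}\cup\{x_i\}\text{ for some } x_i\in C_i(X_{i-1})&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{rational}
There is a rule with the following properties.
\begin{enumerate}
\item[(i)] If $x\in C_i(X)$, then $\|x-x'\|\notin\Z$ for all $x'\in X$.
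\item[(ii)] Let $X_\infty$ be the union of a chain, and let $2<\ell<\ell'<2\ell$. Then for every $c\in\Q^3$,
$$\left|X_\infty\cap\left(c+\frac1{\ell\ell'}\Z^3\right)\right|\ge\left(1-\frac{2(7+\log_2\ell)}{\ell}\right)(\ell\ell')^3.$$
\end{enumerate}
\end{theorem}

The passage from $\Q^3$ to $\R^3$ is supplied by the next lemma, which is proved in Section \ref{gluesection}.

\begin{lemma}\label{glue}
For any rule with property (i), there is a separated set $S\subset\R^3$ such that $g_W^{-1}(S\cap W)$ is the union of a chain for every rational space $W$.
\end{lemma}

To deduce Theorem \ref{main}, apply Lemma \ref{glue} to the rule of Theorem \ref{rational}. Let $\rho\in O(3)$, $L=\rho\Z^3$ and $\varepsilon>0$. Let $\rho_0$ be the representative equivalent to $\rho$, and choose a positive integer $D$ with $D\rho_0\Z^3\subset L$. Choose primes $2<\ell<\ell'<2\ell$ with $2(7+\log_2\ell)/\ell\le\varepsilon$, and put $m=D\ell\ell'$.

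For any $a\in\R^3$, the set $a+m^{-1}L$ lies in the rational space $W=a+\rho_0\Q^3$, for which $\rho_W=\rho_0$. It is a union of $D^3$ cosets of $(\ell\ell')^{-1}\rho_0\Z^3$. By (ii),
$$|S\cap(a+m^{-1}L)|\ge(1-\varepsilon)m^3.$$
Since $S$ is separated, these points lie in distinct translates of $L$. So at most $\varepsilon m^3$ of the translates of $L$ in $a+m^{-1}L$ are missed, as required.

\subsection{Proof of Theorem \ref{rational}: the construction inside one rational space}

The rule is modelled on an exact solution of the $p$-adic problem. We construct this solution in Section \ref{localsection}.

\begin{lemma}\label{local}
For every prime $p$ there is a set $T_p\subset\Q_p^3$ which meets every coset of $\Z_p^3$ exactly once and satisfies $\|y-y'\|\notin\Z_p$ for all distinct $y,y'\in T_p$.
\end{lemma}

Let $T$ be the set of sequences $t=(t_p)_p$ with $t_p\in T_p$ for all $p$ and $t_p\in\Z_p^3$ for all but finitely many $p$. For $t\in T$ and a positive integer $N$, put
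$$H(t)=\max_p\max(1,|t_p|_p),\qquad C(t,N)=\{x\in\Q^3:\ x-t_p\in N\Z_p^3\text{ for all }p\}.$$
By the Chinese remainder theorem, $C(t,N)$ is a congruence class and $t\mapsto C(t,1)$ is a bijection from $T$ to $\Q^3/\Z^3$. List the elements of $T$ without repetition as $t^1,t^2,\dots$. We say that $x\in\Q^3$ \emph{blocks} $t$ if $\|x-t_p\|\in\Z_p$ for all $p$.

Given $i$ and $X$, let $B=B(i,X)$ be the least integer $B\ge2^i$ such that, for every prime $p$,
\begin{enumerate}
\item[(B1)] $|t^i_p|_p\le B$, and $|x|_p\le B$ for all $x\in X$;
\item[(B2)] $|y|_p\le B$ whenever $y\in\Q_p^3$ satisfies $\|y-x\|\in\Z_p$ for four distinct points $x\in X$.
\end{enumerate}
It exists by Lemma \ref{four}(b), since $X$ is finite and in general position. The rule is
$$C_i(X)=\begin{cases}\emptyset&\text{if some point of $X$ blocks $t^i$,}\\ C(t^i,B!)&\text{otherwise.}\end{cases}$$

Suppose that $x\in C_i(X)$ and $x'\in X$. As $x'$ does not block $t^i$, there is a prime $p$ with $\|t^i_p-x'\|\notin\Z_p$. By (B1) and (\ref{perturb}), $\|x-x'\|\notin\Z_p$. This proves (i).

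Now fix a chain and write $B_i=B(i,X_{i-1})$. The point $x_i$, when it is defined, can block other elements of $T$ only if they have large denominators:
\begin{equation}\label{high}
\text{if $x_i$ blocks $t$ and $t\ne t^i$, then } H(t)>B_i.
\end{equation}
Indeed, choose $p$ with $t_p\neq t^i_p$, so that $\|t^i_p-t_p\|\notin\Z_p$. If $H(t)\le B_i$, then (B1) and (\ref{perturb}) give $\|x_i-t_p\|\notin\Z_p$, and $x_i$ does not block $t$.

Let $K$ consist of the $(\ell\ell')^3$ elements $t\in T$ with $C(t,1)\subset c+(\ell\ell')^{-1}\Z^3$. Then
$$K=\prod_pK_p,\qquad K_p=T_p\cap\left(c+\frac1{\ell\ell'}\Z_p^3\right),$$
where $|K_p|=p^3$ for $p\in\{\ell,\ell'\}$ and $|K_p|=1$ otherwise. Call $t^j$ \emph{lost to $x$} if $x\in X_{j-1}$ and $x$ blocks $t^j$. If $t^j\in K$ is not lost to any point, then $X_\infty$ contains the point $x_j\in C(t^j,1)$. So it suffices to bound the proportion of lost elements of $K$.

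For $\lambda\in\{\ell,\ell'\}$, a \emph{$\lambda$-row} is a set of $\lambda^3$ elements of $K$ obtained by fixing every coordinate except $t_\lambda$. We claim that one point $x\in\Q^3$ blocks at most $2\lambda^2$ elements of a $\lambda$-row. Suppose that it blocks an element with $\lambda$-coordinate $y_0$. The $\lambda$-coordinates in the row have the form $y=y_0+z/\lambda$, with vectors $z\in\Z_\lambda^3$ that are distinct modulo $\lambda$. Put $w=\lambda(y_0-x)$. If the element with coordinate $y$ is blocked by $x$, then
$$\|z\|+2w\cdot z=\lambda^2\bigl(\|y-x\|-\|y_0-x\|\bigr)\in\lambda^2\Z_\lambda.$$
When $w\in\Z_\lambda^3$, this places $z\bmod\lambda$ on a quadric in $\mathbb F_\lambda^3$, which has at most $2\lambda^2$ points. Otherwise, multiplying by the least power of $\lambda$ that makes $w$ integral, we see that $z\bmod\lambda$ lies in a plane. This proves the claim.

We next show that, for a suitable $\lambda$, the elements of each $\lambda$-row are lost to at most $7+\log_2\ell$ points in all. At most three of these points belong to $X_0$, and (\ref{high}) applies to the others. Let $H_K=\max_{t\in K}H(t)$.

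If $H_K\le2\ell$, take $\lambda=\ell$. An element of $K$ can be lost to $x_i$ only if $2^i\le B_i<2\ell$, which leaves at most $1+\log_2\ell$ indices $i$.

If $H_K>2\ell$, choose a prime $p$ such that $|t_p|_p=H_K$ for some $t\in K$. Any two points of $K_p$ differ by a vector of size at most $\ell'<H_K$, so $|t_p|_p=H_K$ for every $t\in K$. Take $\lambda\in\{\ell,\ell'\}$ different from $p$. All elements of a $\lambda$-row then have the same $p$-coordinate $y$. Suppose that each of $x_{i_1},\dots,x_{i_5}$, with $i_1<\dots<i_5$, has an element of this row lost to it. The first four points belong to $X_{i_5-1}$ and satisfy $\|y-x_{i_k}\|\in\Z_p$. Hence $H_K=|y|_p\le B_{i_5}$ by (B2), contrary to (\ref{high}). So there are at most four indices in this case.

In both cases, at most $2\lambda^2(7+\log_2\ell)$ of the $\lambda^3$ elements of each $\lambda$-row are lost. Since the rows partition $K$ and $\lambda\ge\ell$, we obtain (ii).

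\section{Proof of Lemma \ref{glue}}\label{gluesection}

Fix a transcendence basis of $\R$ over $\Q$. For a finite subset $I$ of this basis, let $F_I$ be the countable field of real numbers algebraic over $\Q(I)$. The fields $F_I$ and $F_J$ are algebraically disjoint over $F_{I\cap J}$. Moreover $F_I$ is a regular extension of $F_{I\cap J}$, because the latter is algebraically closed in $\R$. A regular extension is linearly disjoint from every extension from which it is algebraically disjoint (\cite{La}, Chapter VIII, \S4). Thus $F_I$ and $F_J$ are linearly disjoint over $F_{I\cap J}$, and in particular $F_I\cap F_J=F_{I\cap J}$. Every point and every rational space therefore lies in $F_I^3$ for a unique smallest $I$, which we call its \emph{support}.

\begin{lemma}\label{nested}
If $s,c\in\R^3$ have supports $I,J$ and $\|s-c\|\in\Q$, then $I\subset J$ or $J\subset I$.
\end{lemma}

To see this, put $F=F_{I\cap J}$ and choose bases $1,e_1,e_2,\dots$ of $F_I$ and $1,f_1,f_2,\dots$ of $F_J$ over $F$. Write
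$$s=s_0+\sum_{i\ge1}e_is_i,\qquad c=c_0+\sum_{j\ge1}f_jc_j,\qquad s_i,c_j\in F^3.$$
By linear disjointness, the coefficient $-2s_i\cdot c_j$ of $e_if_j$ in $\|s-c\|$ vanishes for all $i,j\ge1$. The vectors $s_i$ and the vectors $c_j$, with $i,j\ge1$, thus span orthogonal subspaces of $\R^3$, and one of these has dimension at most one. By symmetry we may assume that $s=s_0+\tau u$ with $0\ne u\in F^3$ and $\tau\in F_I$. Since $\|s-c\|\in\Q$, the number $\tau$ satisfies a quadratic equation over $F_J$. Hence $\tau\in F_I\cap F_J=F$, and $I\subset J$. This proves Lemma \ref{nested}.

When we choose a point of support $I$, we must leave room for the uncountably many rational spaces of larger support. They can be accounted for by countably many conditions. Regard an isometry $g$ of $\R^3$ as a list of twelve real numbers, and call the ideal of polynomials over $F_I$ that vanish on this list the \emph{$I$-type} of $g$. There are only countably many $I$-types, since the polynomial ring is countable and Noetherian. Let $g^I_1,g^I_2,\dots$ be isometries representing all of them. For $u\in\Q^3$ and $c\in F_I^3$, the truth of each of the statements
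$$g(u)\in F_I^3,\qquad\|g(u)-c\|\in\Q$$
depends only on the $I$-type of $g$. We also use the increasing finite grids
$$G_k=\frac1{k!}\Z^3\cap[-k^2,k^2]^3.$$

Well-order the finite sets $I$ so that smaller sets come before larger ones, and carry out one stage of the construction for each $I$ in turn. There are countably many rational spaces $W$ of support $I$. At stage $I$, list the pairs $(W,i)$ with such a $W$ and $i\ge1$ in one sequence, in which $(W,i)$ precedes $(W,i+1)$. The $k$th pair is handled at the $k$th \emph{move} of the stage.

Just before handling $(W,1)$ we \emph{open} $W$. This means that we let $X_0^W$ be the preimage under $g_W$ of the set of points of $W$ chosen so far. At the move $(W,i)$ we pass from $X^W_{i-1}$ to $X^W_i$. If $C=C_i(X_{i-1}^W)$ is empty, nothing is added. Otherwise we add an element $x\in C$ and choose the point $s=g_W(x)$. If this is the $k$th move of stage $I$, we require that
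\begin{enumerate}
\item[(1)] $s$ has support $I$ and lies in no opened space other than $W$;
\item[(2)] $s$ is not in the affine span of three or fewer points of $W$ chosen earlier;
\item[(3)] $\|s-c\|\notin\Q$ for every point $c\notin W$ chosen earlier;
\item[(4)] $\|s-g_n^I(u)\|\notin\Q$ whenever $n\le k$, $u\in G_k$ and $g_n^I(u)\notin F_I^3$.
\end{enumerate}
By (1), once $W$ is open it receives points only at its own moves. We now assume that all earlier moves have been carried out, and check that the next one is possible.

First, $X_0^W$ is a valid beginning of a chain. Consider finitely many chosen points whose mutual squared distances are rational. By (3), they all lie in the space for which the last of them was chosen. They form a separated set, since the chain of that space is separated by property (i). They are in general position, by (2) and induction on their number. In particular, these remarks apply to the points present in $W$ when it is opened. Four such points would be affinely independent and would lie in a space opened before $W$, which is impossible. So $|X_0^W|\le3$.

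Second, we show that some $x\in C$ satisfies (1)--(4). For $J\subsetneq I$, the set $W\cap F_J^3$ lies in a plane, because $W\not\subset F_J^3$. An opened space containing a point of support $I$ must have been opened at the current stage, and there are finitely many of those. Thus the points $x$ that violate (1) lie in finitely many planes. This is clearly true for (2). It is true for (4) by Lemma \ref{four}(a) with $F=F_I$.

As for (3), Lemma \ref{four}(a) with $F=\Q$, applied to $g_W^{-1}(c)$, shows that each single $c\notin W$ excludes only points $x$ of one plane. Finitely many points have been chosen at the current stage. Given (1), Lemma \ref{nested} shows that the only other points that matter come from the stages $J\subsetneq I$.

Fix such a $J$, and let $g_n^J$ have the same $J$-type as $g_W$. Let $R\ge n$ be an integer, and let $x\in G_R$ satisfy (1). Then $g_n^J(x)\notin F_J^3$. If $c$ was chosen at the $R$th move of stage $J$ or later in that stage, condition (4) for $c$ gives $\|c-g_n^J(x)\|\notin\Q$. Hence $\|c-g_W(x)\|\notin\Q$. Therefore only the points from the first $R-1$ moves of stage $J$ can exclude $x$.

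We conclude that, for large $R$, the points of $G_R$ that violate one of (1)--(4) are covered by $2^{|I|}R+O(1)$ planes, with an implied constant independent of $R$. On the other hand, if $C$ is a coset of $N\Z^3$, then for large $R$ the set $C\cap G_R$ is a product of three sets, each with at least $R^2/N$ elements. It cannot be covered by fewer than $R^2/N$ planes. So a suitable $x$ exists.

Let $S$ be the set of all chosen points. For every $W$, the set $g_W^{-1}(S\cap W)$ is the union of the chain $(X_i^W)$. Two points of $S$ with rational squared distance lie in a common rational space by (3), so $S$ is separated. This proves Lemma \ref{glue}.

\section{Steinhaus sets over the $p$-adic numbers: proof of Lemma \ref{local}}\label{localsection}

It is enough to find a set that meets every coset of $\Z_p^3$ and has no squared distance in $\Z_p$, since such a set cannot meet a coset twice.

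For $p=2$ any set of coset representatives will do. Indeed, a sum of three squares of $2$-adic integers, not all even, is not divisible by $4$. So $y\notin\Z_2^3$ implies $\|y\|\notin\Z_2$.

Let $p$ be odd. Let $E$ be the lattice $E_8$, with inner product $\langle\cdot,\cdot\rangle$ and integer valued quadratic form $Q(v)=\frac12\langle v,v\rangle$. Write $E[1/p]=E\otimes\Z[1/p]$, and view it inside $V=E\otimes\Q_p$. Fix $r\in E$ with $Q(r)=1$, and set
$$\mathcal R=\{v\in E[1/p]:\ Q(v)=1,\ v-r\in2E[1/p]\}.$$

\begin{lemma}\label{roots}
\leavevmode
\begin{enumerate}
\item[(a)] If $v,v'\in\mathcal R$ and $\langle v,v'\rangle\in\Z_p$, then $v'=\pm v$.
\item[(b)] Every self-dual $\Z_p$-lattice in $V$ contains an element of $\mathcal R$.
\end{enumerate}
\end{lemma}

We first construct $T_p$ from this lemma. For odd $p$, a unimodular $\Z_p$-lattice is determined by its rank and by its determinant modulo squares of units (\cite{OM}, \S92). Hence $V$ has coordinates
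$$v=(\sigma,\alpha,\gamma,y)\in\Q_p^3\times\Q_p\times\Q_p\times\Q_p^3$$
in which
\begin{equation}\label{form}
Q(v)=q(\sigma)+\alpha\gamma-\|y\|,\qquad q(\sigma)=\sigma_1^2-\sigma_2^2-\sigma_3^2,
\end{equation}
because the associated bilinear form has determinant $64$, the square of a unit. By Witt's theorem the isometry group of $V$ is transitive on the vectors with $Q=1$. We may therefore choose the coordinates so that
$$r=\bigl((1,0,0),\,0,\,1/p,\,0\bigr),\qquad\text{and hence}\qquad\langle v,r\rangle=2\sigma_1+\frac\alpha p.$$
Define
$$T_p=\left\{y/\alpha:\ (\sigma,\alpha,\gamma,y)\in\mathcal R,\ \sigma\in\Z_p^3,\ \alpha\in\Z_p^\times\right\}.$$

Let $x=y/\alpha$ and $x'=y'/\alpha'$ be points of $T_p$ arising from $v,v'\in\mathcal R$. By (\ref{form}) we have $\gamma=(1-q(\sigma))/\alpha+\alpha\|x\|$, and similarly for $\gamma'$. Substituting,
\begin{align*}
\langle v,v'\rangle&=2(\sigma_1\sigma_1'-\sigma_2\sigma_2'-\sigma_3\sigma_3')+\alpha\gamma'+\alpha'\gamma-2y\cdot y'\\
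&=2(\sigma_1\sigma_1'-\sigma_2\sigma_2'-\sigma_3\sigma_3')+\frac{\alpha}{\alpha'}(1-q(\sigma'))+\frac{\alpha'}{\alpha}(1-q(\sigma))+\alpha\alpha'\|x-x'\|.
\end{align*}
If $\|x-x'\|\in\Z_p$, then every term lies in $\Z_p$. Lemma \ref{roots}(a) gives $v'=\pm v$, and so $x'=x$.

Now let $a\in\Q_p^3$. The Eichler transformation
$$\phi_a(\sigma,\alpha,\gamma,y)=\bigl(\sigma,\ \alpha,\ \gamma+2a\cdot y+\alpha\|a\|,\ y+\alpha a\bigr)$$
preserves (\ref{form}) and fixes $r$. Thus $M_a=\phi_a(\Z_p^8)$ is a self-dual lattice, and it does not contain $\pm r$. By Lemma \ref{roots}(b) there is a vector $v=(\sigma,\alpha,\gamma,y)$ in $\mathcal R\cap M_a$. Membership in $M_a$ gives
$$\sigma\in\Z_p^3,\qquad\alpha\in\Z_p,\qquad y\in\alpha a+\Z_p^3.$$
Since $v\ne\pm r$, Lemma \ref{roots}(a) gives $2\sigma_1+\alpha/p\notin\Z_p$, so $\alpha$ is a unit. Therefore $y/\alpha$ belongs to $T_p\cap(a+\Z_p^3)$, and $T_p$ meets every coset.

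It remains to prove Lemma \ref{roots}. In (a), the vectors $w_\pm=(v\pm v')/2$ belong to $E[1/p]$, and
$$Q(w_\pm)=\frac{2\pm\langle v,v'\rangle}{4}\in\Z[1/p]\cap\Z_p=\Z.$$
These are non-negative integers with sum $1$. One of them is zero, and $Q$ is positive definite, so $v'=\pm v$.

For (b), let $M$ be a self-dual $\Z_p$-lattice in $V$, and put $E'=M\cap E[1/p]$. Then $p^kE\subset E'\subset p^{-k}E$ for some $k$. The completion of $E'$ at $p$ is $M$, and its completion at every other prime agrees with that of $E$. So $E'$ is a positive definite, even, unimodular lattice of rank eight. We use the following classical theorem of Mordell, together with the first two coefficients of the theta series (see \cite{CS}, Chapters 2 and 4).

\begin{theorem}
Every positive definite, even, unimodular lattice of rank eight is isometric to $E_8$. It has $240$ vectors with $Q=1$ and $2160$ vectors with $Q=2$.
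\end{theorem}

The parity of $Q$ is constant on each of the $256$ classes of $E'/2E'$. If $v\equiv v'$ modulo $2E'$, $v'\ne\pm v$ and $Q(v)=Q(v')$, then $Q((v+v')/2)$ and $Q((v-v')/2)$ are positive integers with sum $Q(v)$. This is impossible when $Q(v)=1$, and it forces $\langle v,v'\rangle=0$ when $Q(v)=2$. So the vectors with $Q=1$ occupy $120$ classes, and those with $Q=2$ occupy at least $2160/16=135$ non-zero classes. As $1+120+135=256$, every class on which $Q$ is odd contains a vector with $Q=1$.

Apply this to the class of $p^kr\in E'$. We obtain $v\in E'\subset M$ with $Q(v)=1$ and $v\equiv p^kr\equiv r$ modulo $2E[1/p]$. Then $v\in\mathcal R\cap M$, which proves Lemma \ref{roots} and with it Lemma \ref{local}.

\begin{thebibliography}{99}

\bibitem{CKW} J. H. Conway, P. B. Kleidman and R. A. Wilson, \emph{New families of ovoids in $O_8^+$}, Geom. Dedicata \textbf{26} (1988), 157--170.

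\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.

\bibitem{GM} D. Goldstein and R. D. Mauldin, \emph{On the Steinhaus tiling problem for $\Z^3$}, arXiv:1304.8047.

\bibitem{JM02} S. Jackson and R. D. Mauldin, \emph{On a lattice problem of H. Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

\bibitem{JM03} S. Jackson and R. D. Mauldin, \emph{Survey of the Steinhaus tiling problem}, Bull. Symbolic Logic \textbf{9} (2003), 335--361.

\bibitem{KP} M. N. Kolountzakis and M. Papadimitrakis, \emph{The Steinhaus tiling problem and the range of certain quadratic forms}, Illinois J. Math. \textbf{46} (2002), 947--951.

\bibitem{KW} M. N. Kolountzakis and T. Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

\bibitem{Ko} P. Komj\'ath, \emph{A lattice-point problem of Steinhaus}, Quart. J. Math. Oxford (2) \textbf{43} (1992), 235--241.

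\bibitem{La} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Mo} G. E. Moorhouse, \emph{Ovoids from the $E_8$ root lattice}, Geom. Dedicata \textbf{46} (1993), 287--297.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Sc} J. H. Schmerl, \emph{Coloring $\R^n$}, Trans. Amer. Math. Soc. \textbf{354} (2002), 967--974.

\bibitem{Si} W. Sierpi\'nski, \emph{Sur un probl\`eme de H. Steinhaus concernant les ensembles de points sur le plan}, Fund. Math. \textbf{46} (1959), 191--194.

\end{thebibliography}

\end{document}
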